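\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,total={6.25in,9.49in}]{geometry}

\def\R{\mathbb R}
\def\one{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Balanced covering chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Suppose that one side of a bipartite graph is split into $k$ blocks of size $m$, that all vertices of this side have the same degree, and that each vertex of the other side has at most $cm$ neighbors in each block.
  Scott and Seymour asked whether the vertices of the other side can be picked one by one so that the numbers of covered vertices in any two blocks never differ by more than $f(k)cm$.
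  The best known bound, due to Nguyen~\cite{nguyen}, was $\sqrt{2(k-1)c}\cdot m$, and even the existence of $f(3)$ was open.
  We show that the answer is affirmative with $f(k)=2(k-1)$.

  The proof rests on a general theorem about deleting the vertices of a hypergraph fractionally.
  The method also gives (a) a Steinitz lemma for uniform hypergraphs with weights in any $d$-dimensional normed space, with the bound $2d+2$ for every edge size, and (b) a polynomial algorithm which orders the common vertex set of several uniform hypergraphs, of possibly different ranks, so that every prefix induces nearly its expected weight in each of them.
\end{abstract}

\section{Introduction}

Let $G=(A,B;E)$ be a simple bipartite graph in which $B$ is partitioned into non-empty {\bf blocks} $B_1,\dots,B_k$.
For $X\subseteq A$, let $N(X,B_i)$ denote the set of those vertices of $B_i$ which have a neighbor in $X$.
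An ordering $a_1,\dots,a_n$ of $A$ determines the {\bf covering chain} formed by the sets $A_j\coloneqq\{a_1,\dots,a_j\}$.
The {\bf unbalance} of the chain is the maximum of $|N(A_j,B_i)|-|N(A_j,B_{i'})|$ over all $j$, $i$ and $i'$.

Chains of small unbalance are useful when one block is to be covered to a prescribed extent without covering any other block much further.
This led Scott and Seymour to the following problem, which appears as Question~1 in a paper of Nguyen~\cite{nguyen} from 2021.

\medskip
{\it Suppose that every block has $m$ vertices, all vertices of $B$ have the same degree $r\geq1$, and every vertex of $A$ has at most $cm$ neighbors in each block.
  Is there always a covering chain of unbalance at most $f(k)cm$, where $f(k)$ depends on $k$ only?}
\medskip

\noindent Since picking one vertex covers at most $cm$ new vertices of a block, the question asks for an unbalance comparable to the effect of a bounded number of steps.

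Nguyen proved that unbalance $\sqrt{2(k-1)c}\cdot m$ can always be achieved, and that the degree condition on $B$ cannot be relaxed to approximate regularity.
He observed that a greedy choice gives $f(2)=1$, and added:

\medskip
{\it ``\dots it is still open whether $f(3)$ exists.
  It would also be helpful to know whether $f$ exists when $r=2$.''}
\medskip

The case $r=1$ is classical.
The lemma of Steinitz~\cite{steinitz}, in the form proved by Grinberg and Sevastyanov~\cite{gs}, says that vectors of norm at most $1$ and of sum zero in a $d$-dimensional normed space can be ordered so that every partial sum has norm at most $d$; see the survey of B\'ar\'any~\cite{barany}.
From this, Nguyen derived the bound $2(k-1)cm$ for $r=1$.
Much stronger forms of the Steinitz lemma have recently been obtained for the Euclidean norm~\cite{djj,openai}, but they, too, concern a fixed list of vectors.
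For $r\geq2$, the contribution of a vertex depends on the vertices picked before it.
Non-additive balancing problems of this kind have been studied when a single partition is sought rather than a chain; see the argument of P\'alv\"olgyi in~\cite[Section~4]{nguyen} and the work of Avila, Rohwedder and Wennmann~\cite{arw}.

Corollary~\ref{cor:SS} below settles the question of Scott and Seymour: the bound $2(k-1)cm$ holds for every $r$.
It is a special case of Theorem~\ref{thm:main}, which deals with weighted hypergraphs and allows the blocks to have different sizes.
The dependence on $c$ is best possible.
We do not determine the growth of the smallest admissible $f(k)$, whose order lies between $\sqrt k$ and $k$, see Remark~\ref{rem:lower}.

\medskip

Let us indicate how the square root is avoided.
Following Nguyen, we regard the neighborhoods of the vertices of $B$ as the edges of $k$ uniform hypergraphs on $A$, so that picking a vertex means deleting it together with its edges.
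He noticed that deleting a random vertex decreases all $k$ total weights by the same factor in expectation.
The square root in his bound comes from the variance of this step.
We suppress the variance by deleting only a tiny fraction of a vertex at a time, and we keep the number of partly deleted vertices bounded by passing to a vertex of a polytope.
The latter device is the method of linear dependencies of Grinberg and Sevastyanov~\cite{gs} and of B\'ar\'any and Grinberg~\cite{bg}.

The obstacle is that the weight left after a fractional deletion is not a linear function of the fractions.
We therefore arrange the partly deleted vertices in a queue, and enclose this weight between two affine estimates.
When a fraction reaches $0$ or $1$ and its vertex leaves the queue, the lower estimate can only rise and the upper estimate can only fall.
Consequently, the errors caused by overlapping neighborhoods do not accumulate.

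\medskip

The method has two further consequences.
Theorem~\ref{thm:steinitz} extends the Steinitz lemma, for an arbitrary norm, from vectors attached to single elements to vectors attached to $r$-element subsets, with a bound independent of $r$.
Theorem~\ref{thm:alg} treats hypergraphs of different ranks simultaneously, and its proof is a deterministic polynomial algorithm.

\medskip

After fixing the notation in Section~\ref{sec:prelim}, we prove the general theorem on fractional deletions in Section~\ref{sec:frac}.
The two affine estimates are the subject of Section~\ref{sec:estimates}.
These tools are combined in Section~\ref{sec:chains} to answer the question of Scott and Seymour.
Vector weights are considered in Section~\ref{sec:vector}, and the algorithm is described in Section~\ref{sec:alg}.

\subsection{Preliminaries}\label{sec:prelim}

We write $[k]\coloneqq\{1,\dots,k\}$ and $y_+\coloneqq\max\{y,0\}$.
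The all-one vector is $\one$, and inequalities, minima and maxima of vectors are meant componentwise.
The difference of the sets $X$ and $Y$ is $X-Y$.
For a function $x$ and a set $X$, let $\widetilde x(X)\coloneqq\sum_{v\in X}x(v)$.

Throughout, $V$ is a set of $n$ elements.
The {\bf prefixes} of an ordering $v_1,\dots,v_n$ of $V$ are the sets $\{v_1,\dots,v_j\}$ for $0\leq j\leq n$.
For $r\in[n]$, a {\bf weighted $\boldsymbol r$-graph} is a non-negative, not identically zero function $w$ on the $r$-element subsets of $V$.
These subsets are called edges, and $r$ is the {\bf rank}.
For $X\subseteq V$ and $v\in X$, let
\begin{equation}\label{eq:pdeg}
  p(X)\coloneqq\sum_{e\subseteq X}w(e)
  \qquad\hbox{and}\qquad
  \deg(v,X)\coloneqq\sum_{v\in e\subseteq X}w(e).
\end{equation}
The {\bf maximum degree} of $w$ is the largest of the numbers $\deg(v,V)$.
If it is at most $1$, then $w$ is {\bf normalized}.
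When several weighted hypergraphs $w_i$ are present, the quantities belonging to $w_i$ carry the index $i$.

\begin{claim}\label{cl:basic}
  For every weighted $r$-graph and every $X\subseteq V$,
  \begin{equation}\label{eq:euler}
    \sum_{v\in X}\deg(v,X)=r\,p(X).
  \end{equation}
  If $w$ is normalized, then $p(X)\leq|X|/r$, and $p(X-Y)\geq p(X)-|Y|$ for every $Y\subseteq X$.
\end{claim}
\begin{proof}
  Each edge in $X$ is counted $r$ times in~\eqref{eq:euler}.
  In the normalized case every term on the left is at most $1$, and deleting a vertex decreases $p$ by at most $1$.
\end{proof}

The Euclidean length of a vector $y$ is $|y|$, and $\dist(y,Q)$ is the Euclidean distance of $y$ from a set $Q$.
The next lemma is the basic step of Blackwell's approachability argument~\cite{blackwell}.

\begin{lemma}\label{lem:approach}
  Let $Q\subseteq\R^D$ be a closed convex set, let $y\in\R^D$, and let $q_v$ $(v\in I)$ be finitely many points whose average belongs to $Q$.
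  Then there is a $v\in I$ such that
  \[
    \dist\bigl((1-\varepsilon)y+\varepsilon q_v,\,Q\bigr)^2\leq\dist(y,Q)^2+\varepsilon^2|q_v-y|^2
    \qquad\hbox{for every }\varepsilon\geq0.
  \]
\end{lemma}
\begin{proof}
  Let $q$ be the average, and let $\pi$ be the point of $Q$ nearest to $y$.
  Convexity gives $\langle y-\pi,q-\pi\rangle\leq0$, and so $\langle y-\pi,q-y\rangle\leq0$.
  Hence $\langle y-\pi,q_v-y\rangle\leq0$ for some $v$.
  For this $v$, we have $|y+\varepsilon(q_v-y)-\pi|^2\leq|y-\pi|^2+\varepsilon^2|q_v-y|^2$.
\end{proof}

\section{Fractional deletions}\label{sec:frac}

All our orderings are built backwards, by deleting the elements of $V$ one at a time.
In this section we isolate the part of the construction which does not depend on the weights.

A {\bf queue} in a set $T\subseteq V$ is a possibly empty sequence $K=(a_1,\dots,a_h)$ of distinct elements of $T$.
We also use $K$ for the set of these elements.
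For $v\in T-K$, the queue $K+v$ is obtained by appending $v$ to the end of $K$.
A {\bf state} on $T$ is a triple $C=(T,K,x)$, where $K$ is a queue in $T$ and $x\in[0,1]^K$.
We put $x(v)\coloneqq0$ for $v\notin K$, and think of $x(v)$ as the fraction of $v$ already deleted.
The {\bf length} of $C$ is $|K|$, and its {\bf size} is
\[
  \sigma(C)\coloneqq|T|-\widetilde x(K)\geq0.
\]
The {\bf initial state} $C_0$ is the state on $V$ whose queue is empty.

If $a\in K$ and $x(a)\in\{0,1\}$, then $a$ can be {\bf released}.
This means that $a$ is removed from $K$, and in the case $x(a)=1$ it is removed from $T$ as well.
The order and the values of the other members of the queue are kept.
A release decreases the length by one and does not change the size.

A {\bf gauge} $z$ assigns to every set $T\subseteq V$ and every queue $K$ in $T$ an affine map $x\mapsto z(T,K,x)$ from $\R^K$ to a fixed space $\R^D$, in such a way that appending a vertex of value $0$ to the queue does not change $z$.
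Let $Q\subseteq\R^D$ be a non-empty closed convex set, and let
\[
  \varphi(C)\coloneqq\dist(z(C),Q)^2.
\]
For positive integers $r$ and $s$, we call the pair $(z,Q)$ {\bf $\boldsymbol{(r,s)}$-admissible} if it has the following four properties.

\begin{itemize}
\item[{\bf (Q1)}] $z(C_0)\in Q$.
\item[{\bf (Q2)}] Releasing a vertex does not increase $\varphi$.
\item[{\bf (Q3)}] For every state $C=(T,K,x)$ of length $s+1$, there is a state $C'=(T,K,x')$ such that $\sigma(C')\leq\sigma(C)$, $\varphi(C')\leq\varphi(C)$, and $x'(a)\in\{0,1\}$ for some $a\in K$.
\item[{\bf (Q4)}] If $K$ is a queue in $T$ with $|K|\leq s$ and $T-K\neq\emptyset$, then $Q$ contains the average of the points
  \[
    q_v\coloneqq z\Bigl(T,\,K+v,\,\frac{|T-K|}{r}\,\chi_v\Bigr)\qquad(v\in T-K),
  \]
  where $\chi_v$ is $1$ on $v$ and $0$ elsewhere.
\end{itemize}

\noindent The value $|T-K|/r$ in (Q4) may exceed $1$, which is why a gauge is defined on the whole of $\R^K$.

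\begin{theorem}\label{thm:general}
  If $(z,Q)$ is $(r,s)$-admissible, then $V$ has an ordering such that, for every prefix $T$ with $|T|>(r+1)s$, there is a state $C$ on $T$ of length at most $s$ with $z(C)\in Q$.
\end{theorem}
\begin{proof}
  For $T\subseteq V$, let $\varphi^*(T)$ be the minimum of $\varphi$ over the states on $T$ of length at most $s$.
  The minimum exists, since there are finitely many queues and $\varphi$ is continuous in $x$.
  Choose $\Lambda>0$ so large that $n/\Lambda$ is smaller than every positive value of $\varphi^*$.
  Let
  \[
    \psi(C)\coloneqq\sigma(C)+\Lambda\varphi(C),
  \]
  and let $\psi^*(T)$ be the minimum of $\psi$ over the states on $T$ of length at most $s$.

  We claim that if $|T|>(r+1)s$, then $\psi^*(T-a)<\psi^*(T)$ for some $a\in T$.
  Let $C=(T,K,x)$ attain $\psi^*(T)$.
  Since $|K|\leq s$, we have
  \begin{equation}\label{eq:gain}
    \eta\coloneqq\frac{|T-K|}{r}>s\geq\widetilde x(K).
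  \end{equation}
  For $v\in T-K$ and $0<\varepsilon\leq1/\eta$, consider the state
  \[
    C_{v,\varepsilon}\coloneqq\bigl(T,\,K+v,\,(1-\varepsilon)x+\varepsilon\eta\chi_v\bigr).
  \]
  As $z$ is a gauge, $z(C_{v,\varepsilon})=(1-\varepsilon)z(C)+\varepsilon q_v$.
  By (Q4) and Lemma~\ref{lem:approach}, there is a $v\in T-K$ for which
  \[
    \psi(C_{v,\varepsilon})\leq\psi(C)-\varepsilon\bigl(\eta-\widetilde x(K)\bigr)+\Lambda\varepsilon^2|q_v-z(C)|^2
  \]
  holds for all these $\varepsilon$.
  In view of~\eqref{eq:gain}, we can fix $\varepsilon$ so small that $\psi(C_{v,\varepsilon})<\psi^*(T)$.

  By the definition of $\psi^*(T)$, the length of $C_{v,\varepsilon}$ must be $s+1$.
  Apply (Q3) to this state, and release a vertex $a$ whose new value is $0$ or $1$.
  By (Q2), we arrive at a state of length $s$ whose $\psi$-value is less than $\psi^*(T)$.
  This cannot be a state on $T$, so it is a state on $T-a$, and the claim follows.

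  By (Q1), $\psi^*(V)\leq\psi(C_0)=n$.
  Starting from $V$, delete vertices according to the claim as long as more than $(r+1)s$ vertices are left, and then delete the rest in any order.
  Order $V$ by reversing the order of deletion.
  Every prefix $T$ with $|T|>(r+1)s$ satisfies $\psi^*(T)\leq n$.
  Since $\sigma\geq0$, this gives $\varphi^*(T)\leq n/\Lambda$, and hence $\varphi^*(T)=0$ by the choice of $\Lambda$.
\end{proof}

\section{Two affine estimates}\label{sec:estimates}

\subsection{A single hypergraph}

Let $w$ be a normalized weighted $r$-graph, let $K=(a_1,\dots,a_h)$ be a queue in $T$, and let $x\in\R^K$.
For an edge $e$ meeting $K$, let $x_K(e)$ be the $x$-value of the first member of $K$ lying in $e$.
For the other edges, let $x_K(e)\coloneqq0$.
The {\bf lower estimate} and the {\bf upper estimate} of $C=(T,K,x)$ are
\begin{equation}\label{eq:lu-edge}
  \ell(C)\coloneqq\sum_{e\subseteq T}w(e)\bigl(1-\widetilde x(e)\bigr)
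  \qquad\hbox{and}\qquad
  u(C)\coloneqq\sum_{e\subseteq T}w(e)\bigl(1-x_K(e)\bigr).
\end{equation}
To explain the names, suppose that $C$ is a state and that each $a\in K$ is deleted with probability $x(a)$.
Then the expected weight of the surviving edges lies between $\ell(C)$ and $u(C)$.

Collecting the terms of~\eqref{eq:lu-edge} by vertices, we get
\begin{equation}\label{eq:lu-vertex}
  \begin{aligned}
    \ell(C)&=p(T)-\sum_{j=1}^h x(a_j)\deg(a_j,T),\\
    u(C)&=p(T)-\sum_{j=1}^h x(a_j)\deg\bigl(a_j,T-\{a_1,\dots,a_{j-1}\}\bigr).
  \end{aligned}
\end{equation}
The coefficients in the second line are those produced by Edmonds' greedy algorithm~\cite{edmonds} for the submodular function $Y\mapsto p(T)-p(T-Y)$.
It follows from~\eqref{eq:lu-vertex} that appending a vertex $v$ of value $\eta$ to the queue decreases $\ell$ by $\eta\deg(v,T)$ and decreases $u$ by $\eta\deg(v,T-K)$.

\begin{claim}\label{cl:sandwich}
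  Every state $C=(T,K,x)$ with $K=(a_1,\dots,a_h)$ satisfies
  \begin{gather}
    p(T)-|K|\leq\ell(C)\leq u(C)\leq p(T),\label{eq:sandwich}\\
    u(C)-\ell(C)\leq x(a_2)+\dots+x(a_h).\label{eq:gap}
  \end{gather}
\end{claim}
\begin{proof}
  All degrees in~\eqref{eq:lu-vertex} lie in $[0,1]$.
  The $j$-th degree in the second line is at most the $j$-th degree in the first line, with equality for $j=1$.
\end{proof}

\begin{lemma}\label{lem:release}
  If the state $C'$ is obtained from $C$ by releasing a vertex, then $\ell(C')\geq\ell(C)$ and $u(C')\leq u(C)$.
\end{lemma}
\begin{proof}
  Let $a$ be the released vertex.
  In~\eqref{eq:lu-edge}, only the terms of the edges $e$ containing $a$ can change.

  Suppose first that $x(a)=0$.
  Then the term of $e$ in $\ell$ stays the same.
  Its term in $u$ can change only if $a$ was the first member of $K$ in $e$.
  In that case the term was $w(e)$, and it becomes at most $w(e)$.

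  Suppose now that $x(a)=1$.
  Then the term of $e$ in $\ell$ was non-positive, since $\widetilde x(e)\geq1$, while its term in $u$ was non-negative.
  Both terms disappear when $a$ is removed from $T$.
\end{proof}

\subsection{Several hypergraphs}\label{sec:several}

Let $w_1,\dots,w_k$ be normalized weighted hypergraphs on $V$, where $w_i$ has rank $r_i$.
From now on, $\ell(C)$ and $u(C)$ stand for the vectors in $\R^k$ formed by the $k$ lower and the $k$ upper estimates.
Then
\[
  z(C)\coloneqq(\ell(C),u(C))\in\R^{2k}
\]
is a gauge.
For vectors $\alpha,\beta\in\R^k$ and a linear subspace $M\subseteq\R^k$, consider the polyhedron
\[
  Q(\alpha,\beta,M)\coloneqq\{(y,y')\in\R^k\times\R^k:\ y\geq\alpha+\mu\ \hbox{ and }\ y'\leq\beta+\mu\ \hbox{ for some }\mu\in M\}.
\]
The squared distance of $z(C)$ from this polyhedron is
\begin{equation}\label{eq:phi}
  \varphi(C)=\min_{\mu\in M}\ \sum_{i=1}^k\Bigl[\bigl(\alpha_i+\mu_i-\ell_i(C)\bigr)_+^2+\bigl(u_i(C)-\beta_i-\mu_i\bigr)_+^2\Bigr].
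\end{equation}
Although there are $2k$ bounds, the next lemma needs only about $k$ fractional values.
The reason is that the two bounds of one hypergraph cannot be tight together while all values are fractional.

\begin{lemma}\label{lem:vertex}
  Let $s$ be a positive integer such that $\beta-\alpha\geq s\one$ and $s+\dim M\geq k$.
  Then the gauge $z=(\ell,u)$ and the polyhedron $Q(\alpha,\beta,M)$ satisfy {\rm (Q2)} and {\rm (Q3)}.
\end{lemma}
\begin{proof}
  Property (Q2) follows from Lemma~\ref{lem:release} and~\eqref{eq:phi}.

  To prove (Q3), let $C=(T,K,x)$ be a state of length $s+1$, and let $\mu^0\in M$ attain the minimum in~\eqref{eq:phi}.
  Put
  \[
    \alpha'\coloneqq\min\{\alpha+\mu^0,\ell(C)\}
    \qquad\hbox{and}\qquad
    \beta'\coloneqq\max\{\beta+\mu^0,u(C)\},
  \]
  so that $\beta'-\alpha'\geq s\one$.
  Let $R$ be the set of pairs $(x',\mu)\in\R^K\times M$ satisfying
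  \begin{equation}\label{eq:system}
    0\leq x'\leq\one,\qquad
    \ell(T,K,x')\geq\alpha'+\mu,\qquad
    u(T,K,x')\leq\beta'+\mu.
  \end{equation}
  This set contains $(x,0)$.
  It is bounded, because $\mu$ lies between $u(T,K,x')-\beta'$ and $\ell(T,K,x')-\alpha'$.
  Thus $R$ is a non-empty polytope.
  Let $(x',\mu)$ be a vertex of $R$ maximizing $\widetilde{x'}(K)$, and let $C'\coloneqq(T,K,x')$.
  Then $\sigma(C')\leq\sigma(C)$.
  Moreover,~\eqref{eq:system} gives
  \begin{align*}
    \alpha_i+\mu^0_i+\mu_i-\ell_i(C')&\leq\alpha_i+\mu^0_i-\alpha'_i=\bigl(\alpha_i+\mu^0_i-\ell_i(C)\bigr)_+,\\
    u_i(C')-\beta_i-\mu^0_i-\mu_i&\leq\beta'_i-\beta_i-\mu^0_i=\bigl(u_i(C)-\beta_i-\mu^0_i\bigr)_+.
  \end{align*}
  Using the vector $\mu^0+\mu\in M$ in~\eqref{eq:phi}, we obtain $\varphi(C')\leq\varphi(C)$.

  Suppose for contradiction that $0<x'(a)<1$ for every $a\in K$.
  By~\eqref{eq:gap}, we then have $u_i(C')-\ell_i(C')<s\leq\beta'_i-\alpha'_i$ for each $i$.
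  So at most one of the two inequalities of~\eqref{eq:system} belonging to $w_i$ is tight, and altogether at most $k$ inequalities are tight at $(x',\mu)$.
  This is impossible at a vertex, since the space $\R^K\times M$ has dimension $s+1+\dim M\geq k+1$.
\end{proof}

\section{Balanced chains}\label{sec:chains}

When all ranks are equal, the identity~\eqref{eq:euler} supplies the missing property (Q4), and we obtain our main result.

\begin{theorem}\label{thm:main}
  Let $k\geq2$, and let $w_1,\dots,w_k$ be weighted $r$-graphs on $V$ with maximum degrees $\Delta_1,\dots,\Delta_k$.
  Then $V$ has an ordering such that, for every prefix $T$, there is a number $\lambda\in[0,1]$ with
  \begin{equation}\label{eq:main}
    0\leq p_i(T)-\lambda\,p_i(V)\leq2(k-1)\Delta_i\qquad\hbox{for every }i\in[k].
  \end{equation}
\end{theorem}
\begin{proof}
  After dividing $w_i$ by $\Delta_i$, we may assume that $\Delta_i=1$ for each $i$.
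  Let $s\coloneqq k-1$, let $M$ be the line spanned by the non-zero vector $(p_1(V),\dots,p_k(V))$, and let $Q\coloneqq Q(0,s\one,M)$.
  We show that the gauge $z=(\ell,u)$ and $Q$ form an $(r,s)$-admissible pair.

  In the initial state, $\ell_i=u_i=p_i(V)$ for each $i$, so (Q1) holds.
  Properties (Q2) and (Q3) are provided by Lemma~\ref{lem:vertex}, since $s+\dim M=k$.
  For (Q4), we compute the average of the points $q_v$ from~\eqref{eq:lu-vertex} and apply Claim~\ref{cl:basic}.
  The component of the average corresponding to $\ell_i$ is
  \[
    p_i(T)-\frac1r\sum_{v\in T-K}\deg_i(v,T)=\frac1r\sum_{a\in K}\deg_i(a,T)\geq0,
  \]
  and the component corresponding to $u_i$ is
  \[
    p_i(T)-\frac1r\sum_{v\in T-K}\deg_i(v,T-K)=p_i(T)-p_i(T-K)\leq|K|\leq s.
  \]
  Hence the average belongs to $Q$, as witnessed by $\mu=0$.

  Take the ordering given by Theorem~\ref{thm:general}, and let $T$ be a prefix.
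  If $|T|\leq(r+1)s$, then $0\leq p_i(T)\leq|T|/r\leq2s$, and $\lambda=0$ satisfies~\eqref{eq:main}.
  Otherwise, there is a state $C$ on $T$ of length at most $s$ with $z(C)\in Q$.
  By the definition of $Q$ and by~\eqref{eq:sandwich}, there is a real number $\lambda$ such that
  \[
    \lambda p_i(V)\leq\ell_i(C)\leq p_i(T)\leq u_i(C)+s\leq\lambda p_i(V)+2s
    \qquad\hbox{for every }i\in[k],
  \]
  which is~\eqref{eq:main}.
  Here $\lambda\leq1$, since $p_i(T)\leq p_i(V)$.
  If $\lambda<0$, then~\eqref{eq:main} remains valid with $0$ in place of $\lambda$.
\end{proof}

We now return to bipartite graphs, using the correspondence with hypergraphs from~\cite[Section~2]{nguyen}.

\begin{corollary}\label{cor:SS}
  Let $G=(A,B;E)$ be a simple bipartite graph with $k\geq2$ blocks $B_1,\dots,B_k$, in which all vertices of $B$ have the same degree $r\geq1$.

  \medskip

  \noindent{\bf (A)} \ If every vertex of $A$ has at most $\Delta_i$ neighbors in $B_i$, then there are a covering chain $A_1,\dots,A_n$ and numbers $\rho_1,\dots,\rho_n\in[0,1]$ such that
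  \[
    \rho_j|B_i|-2(k-1)\Delta_i\leq|N(A_j,B_i)|\leq\rho_j|B_i|
    \qquad\hbox{for every }i\in[k]\hbox{ and }j\in[n].
  \]

  \noindent{\bf (B)} \ If every block has $m$ vertices and every vertex of $A$ has at most $cm$ neighbors in each block, then there is a covering chain of unbalance at most $2(k-1)cm$.
\end{corollary}
\begin{proof}
  Let $V\coloneqq A$, and let $w_i(e)$ be the number of vertices of $B_i$ whose neighborhood is $e$.
  Then $w_i$ is a weighted $r$-graph of maximum degree at most $\Delta_i$, and
  \begin{equation}\label{eq:translate}
    p_i(V)=|B_i|,\qquad|N(X,B_i)|=|B_i|-p_i(A-X)\quad\hbox{for every }X\subseteq A.
  \end{equation}
  Pick the vertices of $A$ in the reverse of the ordering in Theorem~\ref{thm:main}.
  Then each set $A-A_j$ is a prefix of that ordering, and Part~(A) follows with $\rho_j\coloneqq1-\lambda$, where $\lambda$ is the number belonging to $A-A_j$.
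  In the setting of Part~(B), the $k$ numbers $|N(A_j,B_i)|$ therefore lie in a common interval of length $2(k-1)cm$.
\end{proof}

\begin{remark}\label{rem:lower}
  Nguyen~\cite{nguyen} pointed out that Hadamard matrices force $f(k)=\Omega(\sqrt k)$, already for $r=1$.
  Here is a direct version of this example.
  Take a Hadamard matrix of order $q=2^h\geq2$ whose first row is $\one$, and let $A$ be its set of columns.
  Every other row $y$ defines two blocks: the first has a private neighbor for each column where $y$ is $+1$, and the second has one for each column where $y$ is $-1$.
  Thus $k=2q-2$, $m=q/2$ and $cm=1$.

  Let $X$ consist of $q/2$ columns.
  The numbers of vertices covered by $X$ in the two blocks of $y$ differ by $|\widetilde y(X)|$.
  The squares $\widetilde y(X)^2$ over all $q$ rows add up to $q|X|=q^2/2$, of which the first row contributes $q^2/4$.
  Hence $|\widetilde y(X)|>\sqrt q/2$ for some other row, and every covering chain has unbalance larger than $\frac12\sqrt q\cdot cm$.
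  Other values of $k$ are reached by repeating blocks.
  Adding to $A$ vertices with one private neighbor in every block changes neither the differences nor $cm$, so $c$ can be made arbitrarily small.
  $\bullet$
\end{remark}

\section{Vector-weighted hypergraphs}\label{sec:vector}

In this section, the weights are vectors in $\R^d$, which is equipped with an arbitrary norm $\|\cdot\|$.
The vectors $p(X)$ and $\deg(v,X)$ are again defined by~\eqref{eq:pdeg}, and they still satisfy~\eqref{eq:euler}.
For $r=1$, the following theorem is the Steinitz lemma, apart from the value of the constant.

\begin{theorem}\label{thm:steinitz}
  Let a vector $w(e)\in\R^d$ be assigned to every $r$-element subset $e$ of $V$ in such a way that
  \[
    \sum_e w(e)=0
    \qquad\hbox{and}\qquad
    \sum_{e\ni v}\|w(e)\|\leq1\quad\hbox{for every }v\in V.
  \]
  Then $V$ has an ordering such that $\|p(T)\|\leq2d+2$ for every prefix $T$.
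\end{theorem}
\begin{proof}
  Let $s\coloneqq d+1$.
  We define $\ell(C)\in\R^d$ by the first formula in~\eqref{eq:lu-edge}; it satisfies the first formula in~\eqref{eq:lu-vertex} as well.
  The upper estimate is replaced by a scalar measuring the overlaps within the queue.
  For an edge $e$ and $a\in e\cap K$, let $\nu(a,e)$ be the number of members of $e\cap K$ preceding $a$ in $K$, and let
  \[
    \omega(C)\coloneqq\sum_{e\subseteq T}\|w(e)\|\sum_{a\in e\cap K}\nu(a,e)\,x(a).
  \]
  Then $z\coloneqq(\ell,\omega)$ is a gauge with values in $\R^{d+1}$.
  We verify that it forms an $(r,s)$-admissible pair with the closed convex set
  \[
    Q\coloneqq\{(y,t)\in\R^d\times\R:\ \|y\|+t\leq s\}.
  \]
  Property (Q1) holds, since $z(C_0)=0$.

  To prove (Q2), let $C'$ be obtained from $C$ by releasing $a$.
  It is enough to show that
  \begin{equation}\label{eq:recession}
    \|\ell(C')-\ell(C)\|\leq\omega(C)-\omega(C'),
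  \end{equation}
  because then the translation by $z(C')-z(C)$ maps $Q$ into itself, and so it cannot increase the distance from $Q$.
  If $x(a)=0$, then $\ell$ does not change and none of the numbers $\nu(b,e)$ increases, so~\eqref{eq:recession} holds.
  If $x(a)=1$, then the terms of the edges $e\ni a$ disappear, and the other terms do not change.
  The term of such an edge in $\ell(C)$ has norm $\|w(e)\|\,\widetilde x(e-a)$.
  The members of $e\cap K$ preceding $a$ have total value at most $\nu(a,e)=\nu(a,e)x(a)$, and each member $b$ following $a$ has $\nu(b,e)\geq1$.
  Therefore
  \[
    \widetilde x(e-a)\leq\sum_{b\in e\cap K}\nu(b,e)\,x(b).
  \]
  Multiplying by $\|w(e)\|$ and summing over these edges, we get~\eqref{eq:recession}.

  For (Q3), let $C=(T,K,x)$ have length $s+1$.
  The polytope $\{x'\in[0,1]^K:z(T,K,x')=z(C)\}$ contains $x$, and it is cut out of an $(s+1)$-dimensional cube by $s$ equations.
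  Hence each of its vertices has a component equal to $0$ or $1$, and a vertex maximizing $\widetilde{x'}(K)$ meets the requirements.

  For (Q4), let $(y,t)$ be the average of the points $q_v$.
  By~\eqref{eq:euler},
  \[
    y=p(T)-\frac1r\sum_{v\in T-K}\deg(v,T)=\frac1r\sum_{a\in K}\deg(a,T),
  \]
  so $\|y\|\leq s/r$.
  In the queue $K+v$, we have $\nu(v,e)=|e\cap K|$ for each edge $e\ni v$.
  An edge meeting $K$ has at most $r-1$ vertices outside $K$, and thus
  \[
    t=\frac1r\sum_{e\subseteq T}\|w(e)\|\,|e\cap K|\,|e-K|
    \leq\frac{r-1}{r}\sum_{a\in K}\ \sum_{e\ni a}\|w(e)\|\leq\frac{r-1}{r}\,s.
  \]
  Consequently, $(y,t)\in Q$.

  Take the ordering given by Theorem~\ref{thm:general}, and let $T$ be a prefix.
  If $|T|\leq(r+1)s$, then~\eqref{eq:euler} gives $\|p(T)\|\leq|T|/r\leq2s$.
  Otherwise, some state $C=(T,K,x)$ of length at most $s$ has $z(C)\in Q$.
  As $\omega(C)\geq0$, we have $\|\ell(C)\|\leq s$, and therefore
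  \[
    \|p(T)\|\leq\|\ell(C)\|+\sum_{a\in K}x(a)\,\|\deg(a,T)\|\leq2s.\qedhere
  \]
\end{proof}

\section{Different ranks and a polynomial algorithm}\label{sec:alg}

The proof of Theorem~\ref{thm:general} minimizes over all queues of length at most $s$, so it does not directly give an efficient algorithm.
We now replace the minimization by steps of a fixed small size.
At the price of a larger constant, this also allows the ranks to differ, and it makes the factor $\lambda$ explicit.
For algorithmic purposes, the input consists of the list of vertices and, for each hypergraph, the list of its edges of positive weight together with these weights.

\begin{theorem}\label{thm:alg}
  For $i\in[k]$, let $w_i$ be a weighted $r_i$-graph on $V$ with maximum degree $\Delta_i$.
  Then $V$ has an ordering such that every prefix $T$ satisfies
  \begin{equation}\label{eq:alg}
    \Bigl|\,p_i(T)-\Bigl(\frac{|T|}{n}\Bigr)^{r_i}p_i(V)\Bigr|\leq(3k+4)\Delta_i
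    \qquad\hbox{for every }i\in[k].
  \end{equation}
  For rational weights, such an ordering can be computed in deterministic polynomial time.
\end{theorem}

\subsection{The algorithm}

As before, we may assume that $\Delta_i=1$ for each $i$.
Let $s\coloneqq k+1$, and add the weighted $1$-graph $w_s$ which gives weight $1$ to every singleton, so that $p_s(T)=|T|$.

By Claim~\ref{cl:basic}, both $p_i(T)$ and $(|T|/n)^{r_i}p_i(V)$ lie between $0$ and $|T|$.
Hence~\eqref{eq:alg} holds for every set of at most $2s$ elements.
We may thus assume that $n>2s$.
It suffices to delete vertices one at a time, maintaining~\eqref{eq:alg}, until only $2s$ vertices are left.

Let $\delta\coloneqq1/(100sn^3)$.
For an integer $\tau\geq0$, define the {\bf target} $t(\tau)\in\R^s$ by
\[
  t_i(\tau)\coloneqq(1-r_i\delta)^\tau\,p_i(V).
\]
We use the gauge $(\ell,u)$ of the $s$ hypergraphs.
Its squared distance from the polyhedron $Q(t(\tau)-s\one,\,t(\tau)+s\one,\,\{0\})$ is
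\[
  \varphi_\tau(C)=\sum_{i=1}^s\Bigl[\bigl(t_i(\tau)-s-\ell_i(C)\bigr)_+^2+\bigl(u_i(C)-t_i(\tau)-s\bigr)_+^2\Bigr].
\]
Lemma~\ref{lem:vertex} applies to this polyhedron, with $s$ in place of $k$.

The algorithm starts from the initial state $C_0$.
Given the state $C_\tau=(T,K,x)$, it stops if $|T|\leq2s$.
Otherwise, it computes $C_{\tau+1}$ in the following three steps, which together form a {\bf round}.

\medskip

\noindent{\bf Step 1.} \ Append to $K$ a vertex $v\in T-K$ with value $\delta|T-K|$, choosing $v$ so as to minimize $\varphi_{\tau+1}$ of the resulting state.

\medskip

\noindent{\bf Step 2.} \ If the length has become $s+1$, then change the values according to (Q3) for $\varphi_{\tau+1}$, and release one vertex of value $0$ or $1$.

\medskip

\noindent{\bf Step 3.} \ Round each value down to an integer multiple of $\delta^2/(5s)$.

\medskip

\noindent Every $C_\tau$ has length at most $s$, so $T-K\neq\emptyset$ in Step~1.
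At most one vertex is deleted in a round.
The only purpose of Step~3 is to keep the numbers short.

\subsection{The proof of Theorem~\ref{thm:alg}}

\begin{lemma}\label{lem:invariant}
  Every state $C_\tau$ computed by the algorithm satisfies $\varphi_\tau(C_\tau)\leq2s\delta n^2$.
\end{lemma}
\begin{proof}
  We have $\varphi_0(C_0)=0$.
  Suppose that the bound holds for $C_\tau=(T,K,x)$ and that a further round is performed.
  Write $t_i\coloneqq t_i(\tau)$, and let
  \[
    L_i\coloneqq t_i-s-\ell_i(C_\tau)\qquad\hbox{and}\qquad U_i\coloneqq u_i(C_\tau)-t_i-s.
  \]
  If $v$ is appended in Step~1 and the target is updated, then these quantities change by
  \[
    L'_{i,v}\coloneqq\delta|T-K|\deg_i(v,T)-r_i\delta t_i
    \qquad\hbox{and}\qquad
    U'_{i,v}\coloneqq r_i\delta t_i-\delta|T-K|\deg_i(v,T-K).
  \]
  Since $0\leq r_it_i\leq r_ip_i(V)\leq n$, each change is the difference of two numbers in $[0,\delta n]$.
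  So its absolute value is at most $\delta n$.

  Let $\mathbb E$ denote the average over $v\in T-K$.
  Claim~\ref{cl:basic} and~\eqref{eq:sandwich} give
  \begin{align*}
    \mathbb E\,L'_{i,v}&\leq r_i\delta\bigl(p_i(T)-t_i\bigr)\leq r_i\delta\bigl(\ell_i(C_\tau)+s-t_i\bigr)=-r_i\delta L_i,\\
    \mathbb E\,U'_{i,v}&=r_i\delta\bigl(t_i-p_i(T-K)\bigr)\leq r_i\delta\bigl(t_i-u_i(C_\tau)+s\bigr)=-r_i\delta U_i.
  \end{align*}
  Apply the inequality $(y+y')_+^2\leq y_+^2+2y_+y'+y'^2$ to each of the $2s$ terms of $\varphi_{\tau+1}$, and take the average.
  Since $r_i\geq1$, we find that the state chosen in Step~1 has $\varphi_{\tau+1}$-value at most
  \[
    (1-2\delta)\varphi_\tau(C_\tau)+2s\delta^2n^2\leq2s\delta n^2-2s\delta^2n^2.
  \]
  This is less than $1$, and Step~2 does not increase it.

  Step~3 changes each of the $2s$ estimates by at most $\delta^2/5$, so it moves the point $(\ell,u)$ by a distance of at most $\rho\coloneqq\sqrt{2s}\,\delta^2/5\leq1$.
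  Therefore it increases $\varphi_{\tau+1}$ by at most $2\rho+\rho^2\leq3\rho\leq s\delta^2$, and the bound holds for $C_{\tau+1}$.
\end{proof}

Let $C_\tau=(T,K,x)$ be a state computed by the algorithm, and let $\theta\coloneqq(1-\delta)^\tau$.
Since $2s\delta n^2\leq1/100$, Lemma~\ref{lem:invariant} and~\eqref{eq:sandwich} imply that
\begin{equation}\label{eq:J}
  p_i(T)-t_i(\tau)\in J\coloneqq\Bigl[-s-\frac1{10},\ 2s+\frac1{10}\Bigr]\qquad\hbox{for every }i\in[s].
\end{equation}
For $i=s$, this says that $|T|-\theta n\in J$.
If $\tau=2n/\delta$, then $\theta n\leq n\exp(-2n)<1/2$, and so $|T|\leq2s$.
Hence the algorithm stops after at most $2n/\delta=200sn^4$ rounds.

Fix $i\in[k]$, and write $r\coloneqq r_i$.
We compare the target $t_i(\tau)$ with the value required in~\eqref{eq:alg}.
From $0\leq(1-\delta)^r-(1-r\delta)\leq r^2\delta^2/2$, $\tau\leq2n/\delta$ and $p_i(V)\leq n/r$, we obtain
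\begin{equation}\label{eq:target}
  0\leq\theta^rp_i(V)-t_i(\tau)\leq\tau\cdot\frac{r^2\delta^2}{2}\cdot\frac nr\leq n^3\delta\leq\frac1{100}.
\end{equation}
On the interval $[0,n]$, the derivative of the function $y\mapsto(y/n)^rp_i(V)$ lies between $0$ and $rp_i(V)/n\leq1$.
As $J$ contains both $0$ and $|T|-\theta n$, the mean value theorem gives
\begin{equation}\label{eq:mvt}
  \Bigl(\frac{|T|}{n}\Bigr)^rp_i(V)-\theta^rp_i(V)\in J.
\end{equation}
The interval $J$ has length $3s+1/5$.
Thus, by~\eqref{eq:J},~\eqref{eq:target} and~\eqref{eq:mvt}, the left-hand side of~\eqref{eq:alg} is at most $3s+1/5+1/100<3k+4$.

It remains to consider the running time.
The number of rounds is polynomial, and so the targets have polynomial encoding length.
Owing to Step~3, the same holds for the values $x(a)$ at the start of each round.
Step~1 evaluates $\varphi_{\tau+1}$ at most $n$ times.
Step~2 asks for an optimal vertex of the rational polytope~\eqref{eq:system} with $M=\{0\}$, which can be found in polynomial time by linear programming~\cite{schrijver}.
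The proof of Theorem~\ref{thm:alg} is complete.
\hfill$\square$

\medskip

For covering chains, Theorem~\ref{thm:alg} allows several different degrees in $B$.

\begin{corollary}\label{cor:irregular}
  Let $G=(A,B;E)$ be a simple bipartite graph with blocks $B_1,\dots,B_k$, and let $n=|A|$.
  Suppose that the degrees $d_G(b)$ of the vertices $b\in B$ are positive and take at most $h$ different values, and that every vertex of $A$ has at most $\Delta$ neighbors in each block.
  Then one can compute in polynomial time a covering chain such that
  \[
    \Bigl|\,|N(A_j,B_i)|-\sum_{b\in B_i}\Bigl(1-\bigl(1-\tfrac jn\bigr)^{d_G(b)}\Bigr)\Bigr|\leq h(3kh+4)\Delta
    \qquad\hbox{for every }i\in[k]\hbox{ and }j\in[n].
  \]
  If all blocks have the same degree sequence, then the unbalance of this chain is at most $2h(3kh+4)\Delta$.
\end{corollary}
\begin{proof}
  Split each block into at most $h$ non-empty parts according to the degrees.
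  As in the proof of Corollary~\ref{cor:SS}, the parts define at most $kh$ weighted uniform hypergraphs on $A$, each of maximum degree at most $\Delta$.
  Apply Theorem~\ref{thm:alg} to them, reverse the ordering, and add up the errors over the parts of $B_i$, using~\eqref{eq:translate}.
  If the blocks have the same degree sequence, then the sum over $b\in B_i$ does not depend on $i$.
\end{proof}

In the setting of Scott and Seymour we have $h=1$, so a covering chain of unbalance at most $(6k+8)cm$ can be found in polynomial time.

\end{document}
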